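\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}

\title[The Exact Range of the Szeg\H{o} Inequalities]
{The Exact Range of the Szeg\H{o} Inequalities for Jacobi Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mu_{k,n}$ be the modulus of
$P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$ at its $k$th relative
extremum, counted from $x=1$. Castillo proved Szeg\H{o}'s conjecture
by showing that $\mu_{k,n+1}<\mu_{k,n}$ when $\alpha,\beta>-1/2$. We
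determine the maximal parameter region. For $\alpha,\beta>-1$, and
apart from the Chebyshev case $\alpha=\beta=-1/2$, the inequality
holds for all $1\leq k\leq n$ if and only if $\beta\geq-1/2$ and
$\alpha+3\beta+2\geq0$. It is reversed for all $1\leq k\leq n$ if and
only if $\beta\leq-1/2$ and $\alpha+3\beta+2\leq0$. For all other
parameters and every $n$, its direction changes at most once as $k$
increases, and we locate the change with error $O(1/n)$. We also find
the exact regions of monotonicity of the first extremum alone.
\end{abstract}

\maketitle

\section{Introduction}

Todd conjectured that the modulus of the $k$th relative extremum of
the Legendre polynomial decreases with the degree. In 1950 this was
proved for large degrees by Cooper \cite{Cooper}, for all degrees by
Szeg\H{o} \cite{Szego1950}, and for ultraspherical polynomials by
Sz\'asz \cite{Szasz}. The present paper determines exactly which
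Jacobi polynomials have this property.

Let $\alpha,\beta>-1$. All zeros of the Jacobi polynomial
$P_n^{(\alpha,\beta)}$ are simple and belong to $(-1,1)$. For
$n\geq1$ its modulus therefore has $n+1$ relative maxima on $[-1,1]$,
at points
$$
1=x_{0,n}>x_{1,n}>\cdots>x_{n,n}=-1,
$$
of which the interior ones are the zeros of
$P_{n-1}^{(\alpha+1,\beta+1)}$. Put
$$
\mu_{k,n}:=
\frac{\bigl|P_n^{(\alpha,\beta)}(x_{k,n})\bigr|}
     {P_n^{(\alpha,\beta)}(1)}.
$$
By the \emph{Szeg\H{o} inequalities} we mean
\begin{equation}\label{eq:szego}
\mu_{k,n+1}<\mu_{k,n},
\quad n\geq1,\quad 1\leq k\leq n.
\end{equation}

They were conjectured for $\alpha>\beta>-1/2$ in
\cite[p.~190]{Szego}. The conjecture is also known under the name of
Askey, who discussed it in \cite{Askey} and noted that the case
$\alpha>\beta=-1/2$ reduces to Sz\'asz's theorem. Wong and Zhang
confirmed it for large degrees \cite{WongZhang}. Recently Castillo
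\cite{Castillo} proved \eqref{eq:szego} for all $\alpha,\beta>-1/2$.
He observed that the case $n=k=1$ fails at $(\alpha,\beta)=(0,-3/4)$,
and left the maximal parameter region undetermined.

Reversed inequalities are known for some related families. Wong and
Zhang proved them for $P_n^{(0,-1)}$ \cite{WongZhangSIAM}. Castillo
and Hang \cite{CastilloHang} extended that result to the weighted
functions $(1+x)^{\gamma+1}P_{n-1}^{(0,\gamma+1)}(x)$ with
$\gamma\geq-1/3$.

At the Chebyshev point $(-1/2,-1/2)$ every $\mu_{k,n}$ equals $1$. Two
lines through this point divide the remaining parameters into the sets
\begin{align*}
\cD&:=\{\beta\geq-\tfrac12,\ \alpha+3\beta+2\geq0\}
      \setminus\{(-\tfrac12,-\tfrac12)\},\\
\cI&:=\{\beta\leq-\tfrac12,\ \alpha+3\beta+2\leq0\}
      \setminus\{(-\tfrac12,-\tfrac12)\},\\
\cM&:=\{(2\beta+1)(\alpha+3\beta+2)<0\},
\end{align*}
shown in Figure~\ref{fig:regions}. Our main result is the following.

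\begin{theorem}\label{thm:main}
Let $\alpha,\beta>-1$.
\begin{enumerate}
\item[(i)] One has $\mu_{k,n+1}<\mu_{k,n}$ for all $n\geq1$ and
$1\leq k\leq n$ if and only if $(\alpha,\beta)\in\cD$.
\item[(ii)] One has $\mu_{k,n+1}>\mu_{k,n}$ for all $n\geq1$ and
$1\leq k\leq n$ if and only if $(\alpha,\beta)\in\cI$.
\end{enumerate}
\end{theorem}

In particular, if $\beta\geq-1/3$, then \eqref{eq:szego} holds for
every $\alpha>-1$. The point $(0,-3/4)$ belongs to $\cI$, so all the
inequalities are reversed there.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=2.7cm,y=3.2cm,font=\scriptsize]
\fill[black!10] (-1,-0.3333)--(-0.5,-0.5)--(2,-0.5)--(2,0.3)
  --(-1,0.3)--cycle;
\fill[black!28] (-1,-0.5)--(-0.5,-0.5)--(1,-1)--(-1,-1)--cycle;
\draw[-stealth] (-1,-1)--(2.1,-1) node[right] {$\alpha$};
\draw[-stealth] (-1,-1)--(-1,0.38) node[above] {$\beta$};
\draw (-1,-0.5)--(2,-0.5);
\draw (-1,-0.3333)--(1,-1);
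\draw[dashed] (-0.5,-0.5)--(-0.5,0.3);
\filldraw[fill=white] (-0.5,-0.5) circle (1.5pt);
\node[below left] at (-1,-1) {$-1$};
\node[below] at (-0.5,-1) {$-1/2$};
\node[below] at (1,-1) {$1$};
\node[left] at (-1,-0.5) {$-1/2$};
\node[left] at (-1,-0.3333) {$-1/3$};
\node at (0.5,-0.1) {$\cD$};
\node at (-0.45,-0.78) {$\cI$};
\node at (1.25,-0.74) {$\cM$};
\node at (-0.9,-0.445) {$\cM$};
\end{tikzpicture}
\caption{The extrema decrease with the degree in $\cD$ and increase in
$\cI$. Both directions occur in $\cM$. The theorem of \cite{Castillo}
covers the open part of $\cD$ to the right of the dashed line.}
\label{fig:regions}
\end{figure}

Necessity in Theorem~\ref{thm:main} comes from a description of the
signs in $\cM$. For these parameters the equation
\begin{equation}\label{eq:thetastar}
(2\alpha+1)\Bigl(2-\theta\cot\frac\theta2\Bigr)
+(2\beta+1)\,\theta\tan\frac\theta2=0
\end{equation}
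has exactly one root $\theta_*\in(0,\pi)$; see Lemma~\ref{lem:Psi}. Set
$$
\kappa_n:=\frac{\theta_*}{\pi}\Bigl(n+1+\frac{\alpha+\beta}2\Bigr)
-\frac{2\alpha+1}4,
\quad
\Delta_{k,n}:=(\alpha+3\beta+2)(\mu_{k,n}-\mu_{k,n+1}).
$$

\begin{theorem}\label{thm:mixed}
Let $\alpha,\beta>-1$ and $(\alpha,\beta)\in\cM$.
\begin{enumerate}
\item[(i)] If $1\leq k<j\leq n$ and $\Delta_{k,n}\leq0$, then
$\Delta_{j,n}<0$.
\item[(ii)] There is $C=C(\alpha,\beta)>0$ such that, for all
$1\leq k\leq n$,
$$
\Delta_{k,n}>0\quad\text{if }k<\kappa_n-\frac Cn,
\qquad
\Delta_{k,n}<0\quad\text{if }k>\kappa_n+\frac Cn.
$$
\item[(iii)] For every sufficiently large $k$ there is $n_k>k$ such
that $\Delta_{k,n}<0$ for $k\leq n<n_k$ and $\Delta_{k,n}>0$ for
$n>n_k$.
\end{enumerate}
\end{theorem}

The first extremum is monotone on larger sets than $\cD$ and $\cI$, and
Section~\ref{sec:consequences} determines them exactly. It also shows
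that the theorem on $P_n^{(0,-1)}$ extends to $P_n^{(\alpha,-1)}$
precisely for $\alpha\leq1$, and that the bound $\gamma\geq-1/3$ in
\cite{CastilloHang} is optimal for the extrema, a point left open
there. A classification of the same shape as Theorem~\ref{thm:main},
for scaled zeros and with the ellipse $\alpha^2+3\beta^2=1$ as a
boundary, was obtained by Castillo and Rafaeli \cite{CastilloRafaeli}.

We use the method of \cite{Castillo}, in which Pr\"ufer amplitudes of
different degrees are compared at equal phase. The functions $q$ and
$L$ below come from that paper, whose endpoint expansion already
contains the combination $\alpha+3\beta+2$. In the new regions the
first-order coefficient of the differential equation need not be
monotone. We split the interval at the minimum of its modulus, as is
done for a family with $\alpha=0$ in \cite{CastilloHang}. Both papers
compare the normalised coefficients by a Taylor expansion followed by a
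first-contact argument. We use instead a linear differential equation
for the difference of their reciprocals. Its integrating factor
controls the singular endpoint for all $\alpha>-1$, including on the
line $\alpha+3\beta+2=0$. In $\cM$ its right-hand side changes sign at
most once, and this property survives two integrations. The position of
the sign change can then be read off from classical asymptotic formulas.

\section{Proof of the main theorems}

Up to and including Proposition~\ref{prop:comparison} we assume only
that $\alpha>-1$, $\beta\in\mathbb R$ and
$(\alpha,\beta)\neq(-1/2,-1/2)$. The sets $\cD$, $\cI$ and $\cM$ are
defined by the same inequalities in this larger range.

\subsubsection*{The equation and its Pr\"ufer variables}

Write
$$
A:=\alpha+\frac12,\quad B:=\beta+\frac12,\quad v:=\tan^2\frac\theta2.
$$
Thus $2A+1>0$ and $A+3B=\alpha+3\beta+2$. For $\omega>0$ consider, on
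$(0,\pi)$, the equation
\begin{equation}\label{eq:ode}
Y''+HY'+\omega^2Y=0,
\quad
H(\theta):=A\cot\frac\theta2-B\tan\frac\theta2=\frac{A-Bv}{\sqrt v}.
\end{equation}
We always take the solution
$$
Y(\theta)={}_2F_1\Bigl(a,b;\alpha+1;\sin^2\frac\theta2\Bigr),
\quad a+b=A+B,\quad ab=-\omega^2,
$$
which is even and analytic at the origin, with $Y(0)=1$. If
$\omega^2=n(n+A+B)$, then
$Y(\theta)=P_n^{(\alpha,\beta)}(\cos\theta)/P_n^{(\alpha,\beta)}(1)$.
When in addition $\beta>-1$, we speak of the \emph{Jacobi case}. In
that case $Y'(\pi)=0$ and $Y(\pi)\neq0$.

As $Y$ and $Y'$ have no common zero, there are smooth functions $r>0$
and $\varphi$ on $[0,\pi)$, and on $[0,\pi]$ in the Jacobi case, with
$$
Y=r\cos\varphi,\quad Y'=-\omega r\sin\varphi,
\quad r(0)=1,\quad\varphi(0)=0.
$$
Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:prufer}
\varphi'=\omega G,\quad\frac{r'}r=-H\sin^2\varphi,
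\end{equation}
where
\begin{equation}\label{eq:G}
G:=1-\frac H\omega\sin\varphi\cos\varphi
=\frac{(Y')^2-YY''}{\omega^2r^2}.
\end{equation}
Letting $\theta\downarrow0$ in \eqref{eq:ode} gives
$(2A+1)Y''(0)=-\omega^2$. Since $\varphi$ is odd and analytic near the
origin, it follows that
\begin{equation}\label{eq:origin}
G(\theta)=\frac1{2A+1}+O(\theta^2),
\quad
\varphi(\theta)=\frac{\omega\theta}{2A+1}+O(\theta^3).
\end{equation}
In the Jacobi case one finds likewise
$(2B+1)Y''(\pi)=-\omega^2Y(\pi)$, so that $G(\pi)=1/(2B+1)>0$.

The zeros of $Y'$ in $[0,\pi)$ are isolated. Denote the positive ones
by $\theta_1<\theta_2<\cdots$. In the Jacobi case there are $n-1$ of
them, and we add $\theta_n:=\pi$ to the list; then
$x_{k,n}=\cos\theta_k$ for $1\leq k\leq n$.

\subsubsection*{Increase of the phase}

\begin{lemma}\label{lem:phase}
If $\theta_k$ exists, then $G>0$ on $(0,\theta_k)$, and
$\varphi(\theta_j)=j\pi$ for $1\leq j\leq k$.
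\end{lemma}

\begin{proof}
On an interval where $H\neq0$, differentiation of \eqref{eq:G} gives
$$
G'+\Bigl(H\cos2\varphi-\frac{H'}H\Bigr)G=-\frac{H'}H.
$$
Hence $(JG)'=-JH'/H$ there, with a positive integrating factor $J$.
Since $H^2=A^2/v-2AB+B^2v$, there is $\bar\theta\in[0,\pi]$ such that
$|H|$ is strictly decreasing on $(0,\bar\theta)$ and strictly
increasing on $(\bar\theta,\pi)$. In particular $H$ has no zero in
these two intervals.

On $(0,\bar\theta)$ the function $JG$ increases, and it is positive
near the origin by \eqref{eq:origin}. Thus $G>0$ there. If
$0<\bar\theta<\pi$, then $G(\bar\theta)>0$ as well: either
$H(\bar\theta)=0$ and $G(\bar\theta)=1$, or $J$ is continuous and
positive at $\bar\theta$. If $\theta_k>\bar\theta$, then $JG$ decreases
on $(\bar\theta,\theta_k)$. It is positive near $\theta_k$, because
$G(\theta_k)=1$ if $\theta_k<\pi$ and $G(\pi)>0$ in the Jacobi case.
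Hence $G>0$ on this interval too.

The phase is therefore strictly increasing on $[0,\theta_k]$. The last
assertion follows because $Y'=0$ is equivalent to $\sin\varphi=0$.
\end{proof}

\subsubsection*{A linear equation at equal phase}

Fix two frequencies $0<\omega_-<\omega_+$ and an index $k\geq1$ such
that $\theta_k$ exists for both. Subscripts $\pm$ indicate the
frequency. By Lemma~\ref{lem:phase}, the phases have continuous,
strictly increasing inverses $\Theta_\pm$ on $[0,k\pi]$, which are
smooth on $(0,k\pi)$.

The difference $\varphi_+-\varphi_-$ is positive for small $\theta>0$,
by \eqref{eq:origin}. At any zero in $(0,\pi)$ its derivative would
equal $\omega_+-\omega_->0$, so it cannot have a first zero. Hence
$\varphi_+>\varphi_-$ on $(0,\pi)$, and
\begin{equation}\label{eq:order}
\Theta_+(s)<\Theta_-(s),\quad 0<s<k\pi.
\end{equation}

Where $H\neq0$, put
\begin{equation}\label{eq:L}
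L:=\Bigl(\frac1H\Bigr)'=\frac{(1+v)(A+Bv)}{2(A-Bv)^2}.
\end{equation}
From now on $v_\pm(s)$, $L_\pm(s)$, $G_\pm(s)$ and $R_\pm(s)$ denote
the values of $v$, $L$, $G$ and $r$ at $\theta=\Theta_\pm(s)$. Set also
$$
q_\pm(s):=\frac{H(\Theta_\pm(s))}{\omega_\pm},
\quad f:=q_+-q_-,
\quad\nu(s):=\sin s\cos s.
$$
On $(0,k\pi)$ we then have
\begin{equation}\label{eq:speed}
G_\pm=1-\nu q_\pm>0,\quad\Theta_\pm'=\frac1{\omega_\pm G_\pm}.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $A\neq0$ and $0<s_0\leq k\pi$, and suppose that $H$ has no zero in
$(0,\Theta_-(s_0))$. There is a smooth function $E$ on $(0,s_0)$, with
$E(0+)=0$, such that
$$
\operatorname{sgn}E=\operatorname{sgn}f,
\quad
\operatorname{sgn}E'=\operatorname{sgn}(L_--L_+).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:order}, $q_+q_->0$ on $(0,s_0)$. Thus
$$
D:=\frac1{q_-}-\frac1{q_+}=\frac f{q_+q_-}
$$
has the sign of $f$. From \eqref{eq:speed} we get
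$(1/q_\pm)'=L_\pm/G_\pm$ and $G_+-G_-=-\nu q_+q_-D$. Therefore
\begin{equation}\label{eq:linear}
D'+cD=\frac{L_--L_+}{G_-},
\quad
c:=\frac{L_+\nu q_+q_-}{G_+G_-}.
\end{equation}
As $s\downarrow0$, formula \eqref{eq:origin} yields
$$
q_\pm=\frac{2A}{(2A+1)s}+O(s),
\quad
G_\pm=\frac1{2A+1}+O(s^2),
\quad
L_+=\frac1{2A}+O(s^2).
$$
Hence $D=O(s)$ and $c=2A/s+O(s)$. Define
$$
E(s):=D(s)\,s^{2A}\exp\int_0^s\Bigl(c(u)-\frac{2A}u\Bigr)du.
$$
Then $E=O(s^{2A+1})$, which tends to zero because $2A+1>0$. By
\eqref{eq:linear}, $E'$ is a positive function times $L_--L_+$.
\end{proof}

\subsubsection*{Ordering the normalised coefficients}

When $AB<0$ we write
$$
\varrho:=-\frac AB>0.
$$
The set $\cM$ is characterised by $AB<0$ and $\varrho>3$.

\begin{lemma}\label{lem:sign}
On $(0,k\pi)$ one has $f>0$ if $(\alpha,\beta)\in\cD$, and $f<0$ if
$(\alpha,\beta)\in\cI$. If $(\alpha,\beta)\in\cM$, there is
$s_*\in(0,k\pi]$ such that $Bf<0$ on $(0,s_*)$ and $Bf>0$ on
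$(s_*,k\pi)$. In the last case $s_*=k\pi$ whenever
$\Theta_\pm(k\pi)<\pi$ and
\begin{equation}\label{eq:criterion}
\frac1{\varrho+v_+(k\pi)}+\frac1{\varrho+v_-(k\pi)}
\geq\frac1{\varrho-1}+\frac1{2\varrho}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $AB\geq0$. Choose $\epsilon=\pm1$ with
$\epsilon A,\epsilon B\geq0$, so that $\epsilon=1$ in $\cD$ and
$\epsilon=-1$ in $\cI$. The function $\epsilon H$ is strictly
decreasing. If $\epsilon H(\Theta_-(s))\leq0$, then \eqref{eq:order}
gives
$$
\epsilon q_+(s)>\frac{\epsilon H(\Theta_-(s))}{\omega_+}
\geq\epsilon q_-(s).
$$
The other values of $s$, if there are any, form an interval $(0,s_0)$
on which $|B|v_-<|A|$. In particular $A\neq0$. The function
$$
\epsilon L=\frac{(1+v)(|A|+|B|v)}{2(|A|-|B|v)^2}
$$
increases strictly as long as $|B|v<|A|$. By \eqref{eq:order} and
Lemma~\ref{lem:linear}, $\epsilon E$ increases strictly from zero on
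$(0,s_0)$, so $\epsilon f>0$ there too.

Now let $AB<0$. Then $H=-B(\varrho+v)/\sqrt v$ has no zero, and
Lemma~\ref{lem:linear} applies with $s_0=k\pi$. In the variable
$y:=1/(\varrho+v)$, formula \eqref{eq:L} is a polynomial:
$$
2BL=1-(3\varrho-1)y+2\varrho(\varrho-1)y^2.
$$
With $y_\pm:=1/(\varrho+v_\pm)$ we obtain
$$
2B(L_--L_+)=(y_+-y_-)\Lambda,
\quad
\Lambda:=3\varrho-1-2\varrho(\varrho-1)(y_++y_-).
$$
By \eqref{eq:order}, $0<y_-<y_+<1/\varrho$. Hence $BE'$ has the sign of
$\Lambda$. If $\varrho\leq3$, the parameters lie in $\cD$ for $B>0$ and
in $\cI$ for $B<0$, so the assertion to be proved is $Bf>0$.

Let $1<\varrho\leq3$. Then
$\Lambda>3\varrho-1-4(\varrho-1)=3-\varrho\geq0$. Thus $BE$ increases
strictly from zero, and $Bf>0$.

Let $\varrho\leq1$. On the initial interval where $v_+\leq\varrho$ we
have $y_+\geq1/(2\varrho)$, and therefore
$\Lambda\geq3\varrho-1+(1-\varrho)>0$. So $Bf>0$ on that interval.
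Where $v_+>\varrho$, we use that $|H|$ increases for $v>\varrho$.
Together with \eqref{eq:order} and $\omega_+>\omega_-$, this gives
$|q_+|<|q_-|$. Both numbers $q_\pm$ have the sign of $-B$, so again
$Bf>0$.

Finally, let $\varrho>3$. Since $y_\pm$ decrease strictly with $s$, the
function $\Lambda$ increases strictly from $\Lambda(0+)=3-\varrho<0$.
Thus $BE$ starts from zero, decreases strictly while $\Lambda<0$, and
increases strictly on the rest of the interval, if any. This proves the
existence of $s_*$. Condition \eqref{eq:criterion} says that
$\Lambda(k\pi)\leq0$, in which case $BE$ decreases on the whole
interval.
\end{proof}

\subsubsection*{Ordering the amplitudes}

\begin{proposition}\label{prop:comparison}
The function $\Phi:=\log(R_-/R_+)$ is continuous on $[0,k\pi]$, and
$\Phi(0)=0$. It is strictly increasing if $(\alpha,\beta)\in\cD$ and
strictly decreasing if $(\alpha,\beta)\in\cI$. If
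$(\alpha,\beta)\in\cM$, then $(A+3B)\Phi$ is strictly increasing on
$[0,s_*]$ and strictly decreasing on $[s_*,k\pi]$, where $s_*$ is as in
Lemma~\ref{lem:sign}.
\end{proposition}

\begin{proof}
Continuity and the initial value are clear. By \eqref{eq:prufer} and
\eqref{eq:speed}, on $(0,k\pi)$,
$$
\Phi'(s)=\Bigl(\frac{q_+}{G_+}-\frac{q_-}{G_-}\Bigr)\sin^2s
=\frac{f(s)\sin^2s}{G_+(s)G_-(s)}.
$$
So $\Phi'$ has the sign of $f$ except at finitely many points. Apply
Lemma~\ref{lem:sign}, recalling that $A+3B$ and $B$ have opposite signs
in $\cM$.
\end{proof}

By Lemma~\ref{lem:phase}, $R_\pm(j\pi)$ is the modulus of $Y_\pm$ at
its $j$th extremum. The proposition thus compares extrema for arbitrary
pairs of frequencies.

\subsubsection*{The position of the sign change}

For the rest of this section let $\alpha,\beta>-1$. Define
$$
\Psi(\theta):=2A-\theta H(\theta),
$$
so that \eqref{eq:thetastar} is the equation $\Psi=0$.

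\begin{lemma}\label{lem:Psi}
If $(\alpha,\beta)\in\cM$, then $\Psi$ has exactly one zero $\theta_*$
in $(0,\pi)$, and $B\Psi'(\theta_*)>0$.
\end{lemma}

\begin{proof}
Define $p>1$ by $4^p=\varrho+1$. The power series of the cotangent and
the tangent give
$$
\frac{\Psi(\theta)}B
=4\sum_{j\geq1}(4^j-4^p)\,\zeta(2j)\Bigl(\frac\theta{2\pi}\Bigr)^{2j},
\quad 0<\theta<\pi.
$$
Since $(4^j-4^p)(j-p)>0$ for $j\neq p$, the function
$\theta^{-2p}\Psi(\theta)/B$ has a positive derivative. It tends to
$-\infty$ as $\theta\downarrow0$ and to $+\infty$ as
$\theta\uparrow\pi$.
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Put $N:=n+(A+B)/2$ and $t_k:=(k+A/2)\pi$. As $n\to\infty$, uniformly
for $\tau:=t_k/N$ in a compact subset of $(0,\pi)$,
$$
\log\frac{\mu_{k,n}}{\mu_{k,n+1}}
=\frac1{2N+1}\,\Psi\Bigl(\frac{t_k}{N+1/2}\Bigr)+O(N^{-3}).
$$
\end{lemma}

\begin{proof}
All coefficient functions in this proof are smooth on $(0,\pi)$ and
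independent of $n$ and $k$. Let
$W(\theta):=\sin^{-A}(\theta/2)\cos^{-B}(\theta/2)$. We use three terms
of Hahn's expansion \cite{Hahn}; see \cite[\S18.15(i)]{DLMF}. After
division by $P_n^{(\alpha,\beta)}(1)$, it states that, uniformly on
compact subsets of $(0,\pi)$,
\begin{multline*}
Y(\theta)=\frac{\Gamma(\alpha+1)}{\sqrt\pi}\,g_nW(\theta)
\operatorname{Re}\biggl\{e^{i(N\theta-A\pi/2)}\\
\times\biggl(1+\frac{h_1(\theta)}{2(2N+1)}
+\frac{h_2(\theta)}{4(2N+1)(2N+2)}+O(N^{-3})\biggr)\biggr\}.
\end{multline*}
Here
\begin{gather*}
g_n=\frac{\Gamma(n+1)\Gamma(n+\beta+1)}{\Gamma(N+1/2)\Gamma(N+1)},\\
h_1(\theta)=\Bigl(\frac14-\alpha^2\Bigr)\Bigl(1-i\cot\frac\theta2\Bigr)
+\Bigl(\frac14-\beta^2\Bigr)\Bigl(1+i\tan\frac\theta2\Bigr),
\end{gather*}
and the explicit form of $h_2$ is not needed. Stirling's series gives
$$
N^Ag_n=1+\frac{\alpha^2+\beta^2-1/2}{4N}
+\frac{\mathrm{const}}{N^2}+O(N^{-3}).
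$$
The real terms of order $1/N$ cancel in the product. Hence
\begin{equation}\label{eq:hahn}
\begin{split}
Y(\theta)={}&\frac{\Gamma(\alpha+1)}{\sqrt\pi\,N^A}\,W(\theta)\\
&\times\operatorname{Re}\biggl\{e^{i(N\theta-A\pi/2)}
\biggl(1+\frac{ib_1(\theta)}N+\frac{b_2(\theta)}{N^2}+O(N^{-3})\biggr)
\biggr\},
\end{split}
\end{equation}
where $b_1$ is real-valued.

The point $\theta_k$ is the $k$th zero of
$P_{n-1}^{(\alpha+1,\beta+1)}(\cos\theta)$, and both parameters of this
polynomial are positive. The formula of Frenzen and Wong
\cite{FrenzenWong}, recorded in \cite[\S18.16(ii)]{DLMF}, therefore
applies. With $z:=j_{\alpha+1,k}/N$, where $j_{\alpha+1,k}$ is the
$k$th positive zero of $J_{\alpha+1}$, it reads
$$
\theta_k=z+\frac1{N^2}\biggl(A(A+1)\frac{1-z\cot z}{2z}
-\frac{A(A+1)-B(B+1)}4\tan\frac z2\biggr)+O(N^{-3}),
$$
uniformly when $k/n$ stays away from $1$. McMahon's expansion
\cite[\S10.21(vi)]{DLMF} is
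$j_{\alpha+1,k}=t_k-A(A+1)/(2t_k)+O(k^{-3})$. Consequently,
$$
\theta_k=\tau+\frac{d(\tau)}{N^2}+O(N^{-3}),
\quad
d(\tau):=\frac{B(B+1)}4\tan\frac\tau2-\frac{A(A+1)}4\cot\frac\tau2.
$$
Thus $N\theta_k-A\pi/2=k\pi+d(\tau)/N+O(N^{-2})$, and at
$\theta=\theta_k$ the real part in \eqref{eq:hahn} equals
$$
(-1)^k\biggl(1+
\frac{\operatorname{Re}b_2(\tau)-b_1(\tau)d(\tau)-d(\tau)^2/2}{N^2}
\biggr)+O(N^{-3}).
$$
Put $U(\tau):=\log\bigl(\tau^AW(\tau)\bigr)$. Since
$N^{-A}=t_k^{-A}\tau^A$, we conclude that
$$
\log\mu_{k,n}=\log\frac{\Gamma(\alpha+1)}{\sqrt\pi\,t_k^A}
+U(\tau)+\frac{V(\tau)}{N^2}+O(N^{-3})
$$
for a smooth function $V$.

Subtract the same formula for degree $n+1$. The first terms cancel, and
those containing $V$ differ by $O(N^{-3})$. Moreover,
$U'(\tau)=A/\tau-H(\tau)/2=\Psi(\tau)/(2\tau)$. Hence
$$
\log\frac{\mu_{k,n}}{\mu_{k,n+1}}
=\int_N^{N+1}\Psi\Bigl(\frac{t_k}u\Bigr)\frac{du}{2u}+O(N^{-3}).
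$$
The second derivative of the integrand is $O(N^{-3})$, so the midpoint
rule completes the proof.
\end{proof}

\subsubsection*{Conclusion}

Fix $n\geq1$ and take
$$
\omega_-^2=n(n+A+B),\quad\omega_+^2=(n+1)(n+1+A+B).
$$
Since $A+B>-1$, we have $0<\omega_-<\omega_+$.
Proposition~\ref{prop:comparison} applies on $[0,n\pi]$, and
\begin{equation}\label{eq:Phi-mu}
\Phi(k\pi)=\log\frac{\mu_{k,n}}{\mu_{k,n+1}},\quad 0\leq k\leq n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By \eqref{eq:Phi-mu}, $\Delta_{k,n}$ has the sign of
$(A+3B)\Phi(k\pi)$. The function $(A+3B)\Phi$ is positive on $(0,s_*]$
and strictly decreasing afterwards. This proves (i).

For (ii), note that
$$
\frac{t_k}{N+1/2}=\theta_*+\frac{\pi(k-\kappa_n)}{N+1/2}.
$$
For large $n$ the interval $[\kappa_n-2,\kappa_n+2]$ lies in $[1,n]$,
because $\kappa_n/n\to\theta_*/\pi\in(0,1)$. For integers $k$ in this
interval, Lemma~\ref{lem:asymptotic} gives
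$$
\log\frac{\mu_{k,n}}{\mu_{k,n+1}}
=\frac{\pi\Psi'(\theta_*)}{2N^2}\,(k-\kappa_n)+O(N^{-3}).
$$
By Lemma~\ref{lem:Psi}, $(A+3B)\Psi'(\theta_*)<0$. Hence there is $C$
such that, for large $n$, $\Delta_{k,n}$ has the sign of $\kappa_n-k$
whenever $C/n<|k-\kappa_n|\leq2$. If $n>C$, this range contains an
integer on each side of $\kappa_n$, and (i) extends the conclusion to
all $k$ with $|k-\kappa_n|>C/n$. Enlarging $C$ makes the assertion
vacuous for the finitely many remaining degrees.

For (iii), let $k$ be so large that $2C/k<\theta_*/\pi$ and
$\kappa_k<k-1$. Let $n_k$ be the least $n$ with $\kappa_n\geq k-C/k$.
Then $n_k>k$. If $k\leq n<n_k$, we have $k>\kappa_n+C/n$. If $n>n_k$,
we have $\kappa_n\geq k-C/k+\theta_*/\pi>k+C/n$. The assertion now
follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency in both parts follows from
Proposition~\ref{prop:comparison} and \eqref{eq:Phi-mu}. In particular,
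the inequalities in (i) fail in $\cI$ and those in (ii) fail in $\cD$.
At the Chebyshev point all the $\mu_{k,n}$ are equal. In $\cM$,
Theorem~\ref{thm:mixed}(ii) gives $\Delta_{1,n}>0>\Delta_{n,n}$ for
large $n$, so neither family of inequalities holds there.
\end{proof}

\section{Two consequences}
\label{sec:consequences}

\subsubsection*{The first extremum}

The case $k=1$ is the one used in the application to spherical distance
graphs in \cite[Section~3]{Castillo}. For this index the line
$\beta=-1/2$ of Theorem~\ref{thm:main} is replaced by a hyperbola.

\begin{theorem}\label{thm:first}
Let $\alpha,\beta>-1$. The sequence $(\mu_{1,n})_{n\geq1}$ is strictly
decreasing if and only if
$$
\alpha+3\beta+2\geq0\quad\text{and}\quad(\beta+1)(\alpha+\beta+3)>1.
$$
It is strictly increasing if and only if
$$
\alpha+3\beta+2\leq0\quad\text{and}\quad(\beta+1)(\alpha+\beta+3)<1.
$$
\end{theorem}

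\begin{proof}
Direct evaluation, as in \cite[Remark~2.1]{Castillo}, gives
$$
\mu_{1,1}=\frac{\beta+1}{\alpha+1},
\quad
\mu_{1,2}=\frac{\beta+2}{(\alpha+1)(\alpha+\beta+4)}.
$$
Thus $\mu_{1,1}-\mu_{1,2}$ has the sign of
$\delta:=(\beta+1)(\alpha+\beta+3)-1$. By Theorem~\ref{thm:main},
$\delta>0$ in $\cD$ and $\delta<0$ in $\cI$, while $\delta=0$ at the
Chebyshev point. Both equivalences therefore hold outside $\cM$.

Let $(\alpha,\beta)\in\cM$. By Theorem~\ref{thm:mixed}(ii),
$\Delta_{1,n}>0$ for large $n$, so the stated conditions are necessary.
It remains to show that $\Delta_{1,1}>0$ implies $\Delta_{1,n}>0$ for
every $n\geq2$.

Suppose that $\Delta_{1,1}>0$, that is, $B\delta<0$. Since
$2\delta=B\bigl(4-(\varrho-1)(1+2B)\bigr)$, this means
\begin{equation}\label{eq:first-step}
3+2B>\frac{2(\varrho+1)}{\varrho-1}.
\end{equation}
For $n\geq2$ let $v_n:=(1-x_{1,n})/(1+x_{1,n})$ be the value of $v$ at
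the first extremum. By interlacing of zeros, $v_n$ decreases with $n$.
Put $a:=\alpha+2$ and $b:=\beta+2$. The explicit formulas for
$P_1^{(\alpha+1,\beta+1)}$ and $P_2^{(\alpha+1,\beta+1)}$ show that
$v_2=a/b$ and that $v_3$ is the smaller zero of
$$
T(v):=a(a+1)-2(a+1)(b+1)v+b(b+1)v^2.
$$
We have $\varrho+v_2=3(\varrho+1)/(3+2B)$, so \eqref{eq:first-step}
gives $v_2<(\varrho-3)/2$.

In $\cM$, either $B<0$ or $3B<-A<1/2$. Hence $b<5/3$ and
$(b+1)/b>8/5$. It follows that
\begin{align*}
\frac1a\,T\Bigl(\frac25v_2\Bigr)
&=a+1-\Bigl(\frac45(a+1)-\frac4{25}a\Bigr)\frac{b+1}b\\
&<(a+1)\Bigl(1-\frac{16}{25}\cdot\frac85\Bigr)<0.
\end{align*}
Therefore $v_3<2v_2/5<(\varrho-3)/5$. For every $n\geq2$ we obtain
\begin{align*}
\frac1{\varrho+v_n}+\frac1{\varrho+v_{n+1}}
&>\frac2{3(\varrho-1)}+\frac5{3(2\varrho-1)}\\
&=\frac1{\varrho-1}+\frac1{2\varrho}
+\frac{\varrho-3}{6\varrho(\varrho-1)(2\varrho-1)}.
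\end{align*}
As $\varrho>3$, condition \eqref{eq:criterion} holds for $k=1$ and the
degrees $n$, $n+1$. Proposition~\ref{prop:comparison} now gives
$\Delta_{1,n}>0$.
\end{proof}

\subsubsection*{The families of Wong--Zhang and Castillo--Hang}

Proposition~\ref{prop:comparison} places no restriction on $\beta$ or
on the frequencies. It therefore applies to $P_n^{(\alpha,-1)}$ and to
$$
Q_n^{(\gamma)}(x):=\Bigl(\frac{1+x}2\Bigr)^{\gamma+1}
P_{n-1}^{(0,\gamma+1)}(x).
$$
For $\alpha,\gamma>-1$, each of these functions has $n-1$ extrema in
$(-1,1)$. They lie at the zeros of $P_{n-1}^{(\alpha+1,0)}$ and of
$P_{n-1}^{(1,\gamma)}$, respectively. Say that the family has
\emph{increasing extrema} if, after normalisation at $x=1$, the modulus
at the $k$th of these points from the right increases strictly with
$n\geq k+1$, for every $k\geq1$.

\begin{corollary}\label{cor:families}
Let $\alpha,\gamma>-1$.
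\begin{enumerate}
\item[(i)] The family $P_n^{(\alpha,-1)}$ has increasing extrema if and
only if $\alpha\leq1$.
\item[(ii)] The family $Q_n^{(\gamma)}$ has increasing extrema if and
only if $\gamma\geq-1/3$.
\end{enumerate}
\end{corollary}

The case $\alpha=0$ of (i) is the theorem of \cite{WongZhangSIAM}.
Sufficiency in (ii) is due to Castillo and Hang \cite{CastilloHang}.

\begin{proof}
The first family solves \eqref{eq:ode} with $B=-1/2$ and
$\omega^2=n(n+\alpha)$, so $A+3B=\alpha-1$. The second solves it with
$A=1/2$, $B=-\gamma-1/2$ and $\omega^2=n(n+\gamma)$; see
\cite[Section~2]{CastilloHang}. For this family $A+3B=-3\gamma-1$.

In either case, $A+3B\leq0$ places the parameters in $\cI$, and
Proposition~\ref{prop:comparison} shows that the extrema increase. If
$A+3B>0$, the parameters lie in $\cD$ or in $\cM$. In $\cD$ all the
extrema decrease. In $\cM$, fix $k$ and let $n\to\infty$. The $k$th
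extremum tends to $x=1$, so the left-hand side of \eqref{eq:criterion}
tends to $2/\varrho$. This exceeds the right-hand side because
$\varrho>3$. By Proposition~\ref{prop:comparison}, the modulus at the
$k$th extremum is eventually decreasing.
\end{proof}

\section{Concluding remarks}

The two boundary lines in Theorem~\ref{thm:main} come from the two ends
of the interval. Near $\theta=0$ one has
$\Psi(\theta)=(A+3B)\theta^2/6+O(\theta^4)$, while near $\theta=\pi$
the sign of $\Psi$ is that of $B$, if $B\neq0$. The theorem shows that
when these two signs do not conflict, they determine the order of the
extrema in every degree. By \eqref{eq:Phi-mu}, the ratio
$\mu_{k,n}/\mu_{k,n+1}$ is then also strictly monotone in $k$.

One finer question about $\cM$ is not settled here. We expect that
$(\mu_{k,n})_{n\geq k}$ changes direction at most once for every $k$.
Theorem~\ref{thm:mixed}(iii) proves this, for given parameters, for all
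but finitely many $k$.

\begin{thebibliography}{99}

\bibitem{Askey}
R. Askey, \emph{Graphs as an aid to understanding special functions},
in: Asymptotic and Computational Analysis, Lecture Notes in Pure and
Appl. Math., vol.~124, Dekker, New York, 1990, pp.~3--33.

\bibitem{Castillo}
K. Castillo, \emph{A proof of the Szeg\H{o} conjecture on Jacobi
extrema}, arXiv:2608.01404 (2026).

\bibitem{CastilloHang}
K. Castillo and P.-C. Hang, \emph{Equal-phase monotonicity for weighted
Jacobi--Radau functions and Jacobi Lebesgue constants},
arXiv:2609.13030 (2026).

\bibitem{CastilloRafaeli}
K. Castillo and F. R. Rafaeli, \emph{Affine scaling of Jacobi zeros:
sharp orderings beyond Gautschi's conjectures}, arXiv:2608.08258 (2026).

\bibitem{Cooper}
R. Cooper, \emph{The extremal values of Legendre polynomials and of
certain related functions}, Proc. Cambridge Philos. Soc. \textbf{46}
(1950), 549--554.

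\bibitem{FrenzenWong}
C. L. Frenzen and R. Wong, \emph{A uniform asymptotic expansion of the
Jacobi polynomials with error bounds}, Canad. J. Math. \textbf{37}
(1985), 979--1007.

\bibitem{Hahn}
E. Hahn, \emph{Asymptotik bei Jacobi-Polynomen und Jacobi-Funktionen},
Math. Z. \textbf{171} (1980), 201--226.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{Szasz}
O. Sz\'asz, \emph{On the relative extrema of ultraspherical
polynomials}, Boll. Un. Mat. Ital. (3) \textbf{5} (1950), 125--127.

\bibitem{Szego1950}
G. Szeg\H{o}, \emph{On the relative extrema of Legendre polynomials},
Boll. Un. Mat. Ital. (3) \textbf{5} (1950), 120--121.

\bibitem{Szego}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.
Colloq. Publ., vol.~23, Amer. Math. Soc., Providence, RI, 1975.

\bibitem{WongZhang}
R. Wong and J.-M. Zhang, \emph{Asymptotic monotonicity of the relative
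extrema of Jacobi polynomials}, Canad. J. Math. \textbf{46} (1994),
1318--1337.

\bibitem{WongZhangSIAM}
R. Wong and J.-M. Zhang, \emph{On the relative extrema of the Jacobi
polynomials $P_n^{(0,-1)}(x)$}, SIAM J. Math. Anal. \textbf{25} (1994),
776--811.

\end{thebibliography}

\end{document}
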